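# Sharp gradient estimates for all positive solutions of the conjugate heat equation under Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u=(4\pi\tau)^{-n/2}e^{-f}$ be a positive solution of the conjugate heat equation along a Ricci flow. Kuang–Zhang and X. Cao proved that $2\Delta f-|\nabla f|^2+R\le 2n/\tau$ when $R\ge0$. We prove the sharp bound $n/\tau$, with equality only for the Euclidean heat kernel. Without a curvature assumption, Kuang–Zhang obtained $3n/\tau$ on the second half of the time interval. We replace $3$ by the optimal dimension-free constant $1.113\ldots$, and we prove the bound $\pi^2n/(8\tau)$ on the whole interval. We also show that the coefficients of $|\nabla f|^2$ and $R$ cannot be improved.

## 1. Known and new results

Let $(M^n,g(t))$, $0<t<T$, $n\ge2$, be a connected solution of $\partial_tg=-2\operatorname{Ric}$. We assume that $M$ is closed or, more generally, that the flow is complete with bounded curvature on compact time intervals. Let $u>0$ be any solution of
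$$\Box^*u:=-\partial_tu-\Delta u+Ru=0 .$$
Put $\tau=T-t$, $u=(4\pi\tau)^{-n/2}e^{-f}$, $R_{\min}(t)=\inf_MR(\cdot,t)$, and
$$q=2\Delta f-|\nabla f|^2+R=\frac{|\nabla u|^2}{u^2}+2\frac{\partial_tu}{u}-R .$$
For closed flows and solutions that are smooth up to $t=0$, our estimates hold at $t=0$ as well.

### Previous results

Perelman [P, Corollary 9.3] proved $\tau q+f-n\le0$ for the fundamental solution. This fails for general $u$. For all positive solutions on closed manifolds, Kuang and Zhang [KZ, Theorem 2.1] proved
$$q\le\frac{2n}{\tau}\quad\text{if }R\ge0,\qquad\qquad q\le\frac{3n}{\tau}\quad\text{if }t\ge T/2. \tag{1.1}$$
The first bound was found independently by X. Cao [C]. X. Cao and Z. Zhang [CZ] observed that $\max_Mq$ is nondecreasing in $t$. Together with (1.1), this gives $q\le6n/\tau$ at all times.

Later estimates need more geometric control. Song, Wu and Zhu [SWZ] start from (1.1) and obtain the Li–Yau coefficient of $|\nabla u|^2/u^2$. Their constants depend on the diameter and on bounds for $\operatorname{Ric}$ and $\nabla R$. X. Li and Q. S. Zhang [LZ] prove a matrix estimate under nonnegative complex sectional curvature. On static Ricci-flat flows, $q\le n/\tau$ follows from Li–Yau [LY]. To my knowledge, the constants in (1.1) are the best previously known under their hypotheses.

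### New results

**Theorem 1.** Every positive solution satisfies
$$q\le\frac n\tau-\frac13R_{\min}(t). \tag{1.2}$$
In particular, $q\le n/\tau$ if $R\ge0$. Equality holds in (1.2) at a point $(y,t_0)$ if and only if, on $[t_0,T)$, the flow is static Euclidean space and $u$ is a constant multiple of $\tau^{-n/2}e^{-|x-y|^2/4\tau}$.

To describe the optimal dependence on the scalar curvature bound, set
$$L(\varepsilon)=\int_0^1\frac{\varepsilon\,d\theta}{1-\varepsilon\theta(1-\theta)} .$$
This is an increasing bijection $(-\infty,4)\to\mathbb R$, and $L(4\sin^2x)=4x\tan x$ for $0\le x<\pi/2$. Define a continuous function $\Phi$ on $(-1,\infty)$ by $\Phi(0)=1$ and
$$\Phi(z)=z\Big(\frac1\varepsilon-\frac12\Big),\qquad\text{where }L(\varepsilon)=\log(1+z).$$
Let $z_*=e^{2\pi/(3\sqrt3)}-1=2.35\ldots$, which corresponds to $\varepsilon=1$.

**Theorem 2.** If $R_{\min}(t)\ge-\dfrac{nz}{2\tau}$ with $-1<z\le z_*$, then
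$$q(\cdot,t)\le\Phi(z)\frac n\tau .$$
In particular, with no lower bound assumed on $R$,
$$q\le\Phi(1)\frac n\tau\quad\text{for }t\ge T/2,\qquad\Phi(1)=1.113\ldots \tag{1.3}$$

**Theorem 3.** With no lower bound assumed on $R$, and at all times,
$$q\le\frac{\pi^2}{8}\,\frac n\tau .$$

**Theorem 4 (optimality).** The following statements hold within the class of closed Ricci flows.

**(a)** In every dimension, the constant $n$ in the bound for $R\ge0$ cannot be lowered. The coefficient $1/3$ in (1.2) cannot be replaced by any other number.

**(b)** Let $z>-1$ and $c<\Phi(z)$. In every sufficiently large odd dimension there are a flow, a solution and a time at which $R\equiv-nz/(2\tau)$ and $\max q>cn/\tau$. Thus the constants in Theorem 2, including (1.3), are the best possible constants independent of $n$.

**(c)** Let $n\ge2$ and $\delta>0$. Even among flows with $R>0$, neither $q+\delta|\nabla f|^2$ nor $q+\delta R$ admits an upper bound $C(n,\delta)/\tau$.

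Both constants in (1.1) are therefore replaced by optimal ones. I do not claim that $\pi^2/8=1.233\ldots$ is optimal. Taking $\varepsilon=6/5$ in (b) shows that it cannot be lowered below $1.187$.

Along any curve $c(t)$ we have $\frac d{dt}\log u(c(t),t)\le\frac12(q+R+|\dot c|^2)$. Integrating gives the following.

**Corollary.** If $R\ge0$, $t_1<t_2$, and $c$ joins $(x,t_1)$ to $(y,t_2)$, then
$$u(y,t_2)\le u(x,t_1)\Big(\frac{T-t_1}{T-t_2}\Big)^{n/2}\exp\Big(\frac12\int_{t_1}^{t_2}(|\dot c|^2+R)\,dt\Big).$$
Without the assumption $R\ge0$, the same holds with exponent $\pi^2n/16$.

The corresponding exponents in [KZ] are $n$ and, for $t_1\ge T/2$ only, $3n/2$.

### Method

We average $q$ against $uv$, where $v$ solves the forward heat equation. This pairing is Perelman's [P, §9]. Proofs of Li–Yau inequalities by interpolation with time-dependent weights go back to Bakry–Ledoux [BL] and Baudoin–Garofalo [BG]; see also [GP].

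The new step is to subtract a multiple of the average of $|\nabla\log v|^2$. Its dissipation recovers the factor of two lost by the maximum principle. The weights for Theorem 2 come from linearizing along a Riccati equation which, on Einstein flows, is the one behind the Li–Yau inequality of Bakry–Bolley–Gentil [BBG].

## 2. An identity for two solutions

Fix $0<t_0<t_1<T$, and let $v=e^{-h}$ be a positive solution of $\Box v:=\partial_tv-\Delta v=0$ on $[t_0,t_1]$. Assume for now that $M$ is closed. Put $S=\operatorname{Ric}+\nabla^2f$. We use two known evolution equations:
$$(\partial_t+\Delta-2\nabla f\cdot\nabla)q=2|S|^2, \tag{2.1}$$
$$\Box|\nabla h|^2=-2|\nabla^2h|^2-2\nabla h\cdot\nabla|\nabla h|^2. \tag{2.2}$$
Equation (2.1) is Perelman's computation, written out in [KZ, §2]. Equation (2.2) follows from $\Box h=-|\nabla h|^2$ and Bochner's formula. The Ricci term cancels against $\partial_tg$, as in [Z]. Equivalently,
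$$\Box^*(qu)=-2|S|^2u,\qquad \Box(|\nabla h|^2v)=-2|\nabla^2h|^2v. \tag{2.3}$$

Recall that $\frac d{dt}\int\varphi\psi\,dV=\int(\psi\Box\varphi-\varphi\Box^*\psi)\,dV$. In particular, $\int uv\,dV$ is constant. Define
$$\langle\varphi\rangle=\frac{\int\varphi\,uv\,dV}{\int uv\,dV}$$
and
$$Q=\langle q\rangle,\qquad A=\langle|\nabla h|^2\rangle,\qquad B=\langle|\nabla f|^2+R\rangle,\qquad X=\langle\nabla f\cdot\nabla h\rangle .$$
By (2.3),
$$Q'=2\langle|S|^2\rangle,\qquad A'=-2\langle|\nabla^2h|^2\rangle. \tag{2.4}$$
Since $\nabla(uv)=-uv\,\nabla(f+h)$, integration by parts gives
$$\langle\operatorname{tr}S\rangle=B+X,\qquad\langle\Delta h\rangle=A+X,\qquad Q=B+2X. \tag{2.5}$$

**Lemma 5.** For smooth functions $a,b,\lambda,\mu$ of $t\in(t_0,t_1)$, put
$$\alpha=a'+2a\lambda,\qquad\beta=2b\mu-b',\qquad\gamma=a'+a\lambda+b\mu .$$
Then
$$\begin{aligned}(aQ-bA)'={}&\alpha B+2\gamma X+\beta A-\frac n2(a\lambda^2+b\mu^2)\\&+2a\big\langle|S-\tfrac\lambda2g|^2\big\rangle+2b\big\langle|\nabla^2h-\tfrac\mu2g|^2\big\rangle .\end{aligned}$$

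*Proof.* Completing the squares in (2.4) and using (2.5), we get
$$Q'=2\langle|S-\tfrac\lambda2g|^2\rangle+2\lambda(B+X)-\tfrac n2\lambda^2,$$
$$-A'=2\langle|\nabla^2h-\tfrac\mu2g|^2\rangle+2\mu(A+X)-\tfrac n2\mu^2 .$$
Substitute these into $(aQ-bA)'=a'(B+2X)-b'A+aQ'-bA'$. ∎

Call a pair $(u,v)$ of positive solutions on $M\times[t_0,t_1]$ *admissible* if the averages above are finite and continuous on $[t_0,t_1]$, the integral $\int uv\,dV$ is constant, and (2.4) and (2.5) hold. Lemma 5 holds for every admissible pair. The next lemma passes from averages to point values and also covers noncompact $M$.

**Lemma 6.** Given $u$ and $y\in M$, there are admissible pairs $(u_j,v_j)$ such that
$$Q_j(t_0)\to q(y,t_0),\qquad\int u_jv_j\,dV\to u(y,t_0).$$
Moreover, $u_j\to u$ and $v_j\to K(\cdot,\cdot\,;y,t_0)$ locally smoothly on $M\times(t_0,t_1)$, where $K$ is the heat kernel.

*Proof.* If $M$ is closed, take $u_j=u$ and let $v_j(t_0)$ be smooth positive probability densities converging to $\delta_y$.

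Suppose $M$ is noncompact. Work on a compact time interval containing $[t_0,t_1]$ in its interior. By Shi's estimates [S], all derivatives of the curvature are bounded there. After pulling back by exponential maps on balls of a fixed radius, the local Schauder and parabolic Harnack inequalities hold with uniform constants.

Mollifying the distance function gives a smooth $\varrho\ge1$ such that $\varrho-d_{t_0}(y,\cdot)$ and all derivatives of $\varrho$ of positive order are bounded. By volume comparison, $e^{-\Lambda\varrho}$ is integrable for some $\Lambda>0$.

Choose compactly supported cutoffs $\eta_j\uparrow1$ that equal $1$ on an exhaustion of $M$. Let $u_j$ be the bounded conjugate heat solution with $u_j(t_1)=\eta_ju(t_1)+1/j$. It lies between two positive constants. By the maximum principle and local regularity, $u_j$ converges locally smoothly to a solution $\underline u$ with $0\le\underline u\le u$ and $\underline u(t_1)=u(t_1)$.

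Chaining the local Harnack inequality in $O(\varrho^2)$ steps gives $u\le e^{C\varrho^2}$. Tychonoff's uniqueness argument applies in this growth class, using the barriers $\exp(C_1\varrho^2e^{C_2(t_1-t)})$ on successive short time intervals. Hence $\underline u=u$.

Let $v_j$ be the bounded heat solution with $v_j(t_0)=\varphi_j+\delta_je^{-\Lambda\varrho}$, where $\varphi_j$ is a smooth probability density supported near $y$ and $\delta_j>0$. Having chosen $u_j$, take the support of $\varphi_j$ and the number $\delta_j$ sufficiently small. This gives the stated limits.

Finally, the barriers $e^{\pm Ct-\Lambda\varrho}$ show that each $v_j$ is comparable to $e^{-\Lambda\varrho}$. By the Schauder estimates, all derivatives of positive order of $\log u_j$ and $\log v_j$ are bounded. Every integrand in the derivation of (2.4) and (2.5) is therefore $O(e^{-\Lambda\varrho})$, and so are its derivatives. This justifies the differentiations and integrations by parts. ∎

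From now on we write
$$\ell=t_1-t_0,\qquad s=t-t_0,\qquad r=t_1-t .$$

## 3. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** In Lemma 5 take
$$a=r^2(\ell+s),\qquad b=s^2r,\qquad\lambda=1/r,\qquad\mu=1/s .$$
Then $a'=r^2-2r(\ell+s)$ and $b'=2sr-s^2$. Since $r+s=\ell$,
$$\alpha=r^2,\qquad\beta=s^2,\qquad\gamma=-rs,\qquad a\lambda^2+b\mu^2=2\ell .$$
The function $aQ-bA$ equals $\ell^3Q(t_0)$ at $t_0$ and vanishes at $t_1$. Integration gives the exact formula
$$\ell^3Q(t_0)=n\ell^2-\int_{t_0}^{t_1}r^2\langle R\rangle\,dt-\int_{t_0}^{t_1}\langle D\rangle\,dt, \tag{3.1}$$
where
$$D=|r\nabla f-s\nabla h|^2+2r^2(\ell+s)\Big|S-\frac g{2r}\Big|^2+2s^2r\Big|\nabla^2h-\frac g{2s}\Big|^2\ge0 .$$

By the maximum principle, $R\ge R_{\min}(t_0)$ for $t\ge t_0$. Apply (3.1) to the pairs of Lemma 6 and use Fatou's lemma. With $v=K(\cdot,\cdot\,;y,t_0)$, we obtain
$$q(y,t_0)+\frac1{\ell^3u(y,t_0)}\int_{t_0}^{t_1}\!\!\int_MD\,uv\,dV\,dt\le\frac n\ell-\frac13R_{\min}(t_0). \tag{3.2}$$
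Letting $t_1\uparrow T$ proves (1.2).

Suppose equality holds at $(y,t_0)$. Applying Fatou's lemma to (3.2) as $t_1\uparrow T$ gives
$$\nabla^2h=\frac g{2s},\qquad\tau\nabla f=s\nabla h\qquad\text{on }M\times(t_0,T).$$
A complete manifold carrying a function whose Hessian is a positive constant multiple of the metric is Euclidean space [T]. So the flow is static $\mathbb R^n$, and $\nabla h=(x-y)/2s$. Hence $\nabla f=(x-y)/2\tau$. The equation $\Box^*u=0$ then forces $u=c\,\tau^{-n/2}e^{-|x-y|^2/4\tau}$.

Conversely, this solution has $q=n/\tau-|x-y|^2/4\tau^2$, so equality holds at $y$. ∎

**Proof of Theorem 3.** Put $\kappa=\pi/(2\ell)$ and take
$$a=\cos^2\kappa s,\qquad b=\sin^2\kappa s,\qquad\lambda=\kappa\tan\kappa s,\qquad\mu=\kappa\cot\kappa s .$$
Then $a\lambda=b\mu=b'/2=-a'/2$, so $\alpha=\beta=\gamma=0$. Also $a\lambda^2+b\mu^2=\kappa^2$. Lemma 5 gives $(aQ-bA)'\ge-n\kappa^2/2$, and therefore
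$$Q(t_0)+A(t_1)\le\frac{n\kappa^2\ell}{2}=\frac{\pi^2n}{8\ell}.$$
Drop $A(t_1)\ge0$, apply Lemma 6, and let $t_1\uparrow T$. ∎

## 4. Proof of Theorem 2

The case $z=0$ is contained in Theorem 1. Suppose the hypothesis holds at $t_0$ with $z\ne0$, and put $k=z/(T-t_0)$. The inequality $\Box R\ge\frac2nR^2$ and the maximum principle give
$$R\ge-\frac{nk}{2(1+ks)}\qquad\text{for }t\ge t_0 .$$
Define $\varepsilon$ by $L(\varepsilon)=\log(1+k\ell)$. Then $\varepsilon\le1$, and $\varepsilon$ has the sign of $k$. Set
$$p(\theta)=1-\varepsilon\theta(1-\theta),\qquad\nu(t)=\frac k{\varepsilon(1+ks)}>0 .$$
Let $\theta(t)$ solve $\theta'=-\nu p(\theta)$ with $\theta(t_0)=1$. The choice of $\varepsilon$ says exactly that $\theta(t_1)=0$. Since $(1/\nu)'=\varepsilon$, we have
$$R\ge-\frac n2\varepsilon\nu,\qquad\Big(\frac{F(\theta)}\nu\Big)'=\varepsilon F-pF_\theta\quad\text{for any smooth }F. \tag{4.1}$$

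**Step 1: auxiliary functions.** For $0\le\theta\le1$ define
$$P=\frac{\theta(1-\theta)}p,\qquad U=\int_0^\theta\frac{2(1-x)}{p(x)^2}\,dx,$$
$$V=\frac{2\theta}p-U,\qquad W=(1-\varepsilon\theta^2)U-2P,\qquad H=(2-\varepsilon\theta)U-2P .$$
All five functions vanish at $\theta=0$. Using $p_\theta=-\varepsilon(1-2\theta)$ and $P_\theta=(1-2\theta)/p^2$, we find
$$V_\theta=\frac{2\theta(1-\varepsilon\theta)}{p^2},\qquad pH_\theta=2-\varepsilon pU. \tag{4.2}$$
For $\theta<1$ we also have
$$\begin{aligned}\Big(\frac W{1-\varepsilon\theta^2}\Big)_\theta&=2\,\frac{(1-\theta)(1-\varepsilon\theta^2)^2-(1-2\theta)(1-\varepsilon\theta^2)-2\varepsilon\theta^2(1-\theta)p}{p^2(1-\varepsilon\theta^2)^2}\\&=\frac{2\theta\,(1-\varepsilon\theta(2-\theta))}{p\,(1-\varepsilon\theta^2)^2}.\end{aligned}$$
Because $\varepsilon\le1$, it follows that $U,V,W\ge0$. Also $V=O(\theta^2)$ as $\theta\to0$.

**Step 2: the weights.** Take
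$$a=\frac{\theta U}\nu,\qquad b=\frac{(1-\theta)^2V}{\theta\nu},\qquad\lambda=\frac{\nu(1-\varepsilon\theta)}\theta,\qquad\mu=\frac\nu{1-\theta}.$$
Then $a,b\ge0$. By (4.1) and the definitions,
$$a'=(\varepsilon\theta-p)U-2P,\qquad a\lambda=(1-\varepsilon\theta)U,\qquad b\mu=\frac{2P-(1-\theta)U}\theta .$$
Hence $\alpha=W$ and $\alpha-\gamma=a\lambda-b\mu=W/\theta$.

Next,
$$\nu(a+b)=\Big(2-\frac1\theta\Big)U+\frac{2(1-\theta)^2}p .$$
Apply $\varepsilon-p\,\partial_\theta$ to the right side. The coefficient of $U$ becomes $\varepsilon(2-1/\theta)-p/\theta^2=-(1-\varepsilon\theta^2)/\theta^2$. The remaining terms are
$$\frac{2(1-\theta)}p\Big[\frac1\theta-2+\varepsilon(1-\theta)+2p+(1-\theta)p_\theta\Big]=\frac{2P}{\theta^2}.$$
Thus $(a+b)'=-W/\theta^2$. Since $\beta=2\gamma-\alpha-(a+b)'$, we obtain
$$\alpha=W,\qquad\gamma=-\frac{1-\theta}\theta W,\qquad\beta=\frac{(1-\theta)^2}{\theta^2}W .$$
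By (4.1),
$$\alpha B+2\gamma X+\beta A=W\Big\langle\Big|\nabla f-\frac{1-\theta}\theta\nabla h\Big|^2+R\Big\rangle\ge-\frac n2\varepsilon\nu W .$$

**Step 3: integration.** By (4.2),
$$\varepsilon\nu W+a\lambda^2+b\mu^2=\nu\Big[\varepsilon W+\frac{(1-\varepsilon\theta)^2U+V}\theta\Big]=\nu(2-\varepsilon pU)=-\frac{d}{dt}H(\theta(t)).$$
Lemma 5 now shows that $aQ-bA-\frac n2H$ is nondecreasing. It vanishes at $t_1$, where $\theta=0$. At $t_0$ we have $a=U(1)\varepsilon/k>0$, $b=0$ and $H=(2-\varepsilon)U(1)$. Therefore
$$Q(t_0)\le nk\Big(\frac1\varepsilon-\frac12\Big)=\frac n\ell\,\Phi(k\ell).$$
Apply Lemma 6 and let $t_1\uparrow T$. This proves the first assertion.

The maximum principle always gives $R\ge-n/(2t)$. For $t\ge T/2$ this implies $R\ge-n/(2\tau)$, so (1.3) is the case $z=1$. Numerically, $L(\varepsilon)=\log2$ gives $\varepsilon=0.6199\ldots$ ∎

## 5. Optimality of the constants

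Let $(M,g_0)$ be a space form with $\operatorname{Ric}=-\frac k2g_0$ and heat kernel $E_\sigma$. Then $g(t)=(1+kt)g_0$ is a Ricci flow with initial scalar curvature $R_0=-nk/2$. For $o\in M$ and $1+kT>0$, the function
$$u(x,t)=(1+kt)^{-n/2}E_{\sigma(t)}(x,o),\qquad\sigma(t)=\int_t^T\frac{dt'}{1+kt'},$$
solves $\Box^*u=0$. Since $q\ge R-2\Delta u/u$, writing $\sigma=\sigma(0)$ we have
$$q(o,0)\ge R_0-2\,\partial_\sigma\log E_\sigma(o,o). \tag{5.1}$$

**Proof of Theorem 4(a).** On a closed manifold, the expansion
$$E_\sigma(o,o)=(4\pi\sigma)^{-n/2}\big(1+R_0\sigma/6+O(\sigma^2)\big)$$
can be differentiated in $\sigma$. Also $n/\sigma=n/T-R_0+O(T)$. So (5.1) gives
$$q(o,0)\ge\frac nT-\frac{R_0}3+O(T)\qquad(T\to0).$$
Closed space forms with $R_0$ positive, zero and negative exist in every dimension $n\ge2$; see [B] for the negative case. Both assertions follow. ∎

**Proof of Theorem 4(b).** For $z=0$, use flat tori as in (a). Otherwise put $k=\operatorname{sign}z$, $T=|z|$ and $n=2m+1$, so that $k\sigma=\log(1+z)$.

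First take the simply connected space form, whose curvature is $-k/(4m)$. The spectral decomposition of the sphere and the Plancherel formula for hyperbolic space (see [He]) give
$$E_\sigma(o,o)=c_m\int w_m(\xi)\,d\pi_m(\xi),\qquad w_m(\xi)=e^{-\sigma m(\xi^2+k)/4}\prod_{j=0}^{m-1}\Big(\xi^2+\frac{kj^2}{m^2}\Big).$$
Here $c_m$ does not depend on $\sigma$. The measure $\pi_m$ is Lebesgue measure on $(0,\infty)$ if $k=1$, and counting measure on $\{1+i/m:i=0,1,\dots\}$ if $k=-1$. We have
$$(\log w_m)'(\xi)=2m\xi\Big[\frac1m\sum_{j=0}^{m-1}\frac1{\xi^2+kj^2/m^2}-\frac\sigma4\Big].$$
The bracket is decreasing in $\xi$. As $m\to\infty$ it converges to
$$\int_0^1\frac{dx}{\xi^2+kx^2}-\frac\sigma4$$
on $(0,\infty)$ if $k=1$, and on $(1,\infty)$ if $k=-1$. This limit decreases strictly from $+\infty$ to $-\sigma/4$, so it has a unique zero $\xi_*$.

Thus, for each small $\delta>0$, there is $c_\delta>0$ such that for large $m$
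$$(\log w_m)'\ge c_\delta m\xi\ \text{ if }\xi\le\xi_*-\delta,\qquad(\log w_m)'\le-c_\delta m\xi\ \text{ if }\xi\ge\xi_*+\delta .$$
The normalized measures $w_m\,d\pi_m$ therefore concentrate at $\xi_*$ with uniform Gaussian tails. Hence
$$-\frac1m\,\partial_\sigma\log E_\sigma(o,o)\longrightarrow\frac{\xi_*^2+k}4 .$$

Define $\varepsilon$ by $k/\varepsilon=(\xi_*^2+k)/4$. The substitution $x=2\theta-1$ gives
$$L(\varepsilon)=4k\int_0^1\frac{dx}{\xi_*^2+kx^2}=k\sigma=\log(1+z).$$
By (5.1),
$$\liminf_{m\to\infty}\frac Tn\,q(o,0)\ge kT\Big(\frac1\varepsilon-\frac12\Big)=\Phi(z).$$

For $k=1$ we must pass to closed manifolds. Take a torsion-free cocompact lattice of isometries of $\mathbb H^n$ [B]. By Malcev's theorem it is residually finite, so it has nested finite-index subgroups $\Gamma_i$ with trivial intersection. The lifted heat kernels $\sum_{\gamma\in\Gamma_i}E_\sigma(x,\gamma o)$ of the quotients decrease to $E_\sigma(x,o)$. By parabolic regularity the convergence is locally smooth. So the strict inequality $q(o,0)>cn/T$ persists on some closed quotient.

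For (1.3), take $z=1$ and shift time by $1$. The flow becomes $tg_0$ on $(0,2)$, evaluated at $t=1$. If smoothness at $t=0$ is required, use $(t+\delta)g_0$ with $\delta$ small. ∎

## 6. Optimality of the coefficients

To prove Theorem 4(c), we construct flows on $S^2\times[0,T]$, with $T=\frac14$ and $R>0$, and positive solutions, indexed by $N$, such that
$$q\ge-C,\qquad\max|\nabla f|(\cdot,0)\to\infty,\qquad\max R(\cdot,0)\to\infty. \tag{6.1}$$
All constants in this section are independent of $N$. Products with flat tori then cover every $n\ge2$.

The construction perturbs the round metric at $N$ scales. Each scale changes $\nabla f$ at one point by about $N^{-1/2}$, but costs only $O(1/N)$ in $q$.

**Step 1: initial data.** Let $\bar g=e^{2\bar\phi}|dx|^2$ be the unit round metric in a stereographic chart scaled so that $\bar\phi(0)=0$. Bars refer to $\bar g$, while $D$ and $\Delta_0$ are Euclidean.

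Let $G$ be the convolution of $-\log|x-e_1|$ with a nonnegative radial mollifier supported in $B_{1/2}$. Then $G(0)=0$, $DG(0)=e_1$, $\Delta_0G\le0$ and $\Delta_0G\not\equiv0$. With $r_j=2^{-j}$, put
$$\zeta(x)=N^{-1/2}\sum_{j=1}^Nr_jG(x/r_j),\qquad\psi=e^{t\Delta_0}\zeta,\qquad d=(|x|^2+t)^{1/2}.$$
Then $\zeta(0)=0$ and $D\zeta(0)=\sqrt N e_1$. Also $\zeta\to0$ uniformly on $B_3$ and smoothly on $\{1\le|x|\le3\}$.

The formula $De^{t\Delta_0}\log|x|=x|x|^{-2}(1-e^{-|x|^2/4t})$, together with the boundedness of $DG$ and $D^2G$, gives $|D^ie^{t\Delta_0}G|\le C(1+d)^{-i}$ for $i=1,2$. By scaling, $|D^i\psi|\le CN^{-1/2}\sum_jr_j(r_j+d)^{-i}$. Hence, for every $\epsilon\in(0,1)$,
$$|D\psi|\le C_\epsilon d^{-\epsilon},\qquad|D^2\psi|\le\frac C{\sqrt N\,(r_N+d)}. \tag{6.2}$$
In particular, $|\psi|\le C$ on $B_3\times[0,T]$.

Fix a cutoff $\eta$ supported in $B_3$ and equal to $1$ on $B_2$. Let $g=e^{2\omega}\bar g$ be the Ricci flow with $\omega(0)=\eta\zeta$. Thus
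$$\omega_t=e^{-2\omega}(\bar\Delta\omega-1)=-R/2 .$$
Since $\zeta$ is superharmonic and is small in $C^2$ where $\eta$ varies, $R>0$ for large $N$. Moreover $\max R(\cdot,0)\ge c\,2^N/\sqrt N\to\infty$.

The flow exists until its area vanishes [Ha], hence on $[0,T]$ for large $N$. Comparison with spatially constant solutions shows that $e^{2\omega}\to1-2t$ uniformly. In particular, the functions $e^{-2\omega}$ are equicontinuous and lie between fixed positive constants.

**Step 2: a linear estimate.** Call a family of functions or tensors *controlled* if it is bounded in $L^p(S^2\times[0,T])$ for every $p<\infty$. We use the following form of the parabolic $L^p$ estimate [LSU, Ch. IV, §9].

Consider a linear equation with principal part $\pm\partial_t-e^{-2\omega}\bar\Delta$ and zero initial (respectively terminal) data. If its lower-order coefficients and right side are controlled, then its solutions are bounded in $W^{2,1}_p$ for every $p<\infty$. In particular, the solutions and their spatial gradients are uniformly bounded. (For $p>4$, the lower-order terms are absorbed on short time intervals by the Sobolev embedding.)

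**Step 3: the metric.** On $B_2$, the function $\phi=\omega+\bar\phi$ is bounded and solves $\phi_t=e^{-2\phi}\Delta_0\phi$. By (6.2), $|\phi(x,0)|\le C_\epsilon|x|^{1-\epsilon}$. For $\Lambda\ge4\sup e^{-2\phi}$, the function $(|x|^2+\Lambda t)^{(1-\epsilon)/2}$ is a supersolution of $\partial_t-e^{-2\phi}\Delta_0$. Therefore $|\phi|\le C_\epsilon d^{1-\epsilon}$ on $B_2\times[0,T]$.

Put $\chi=\omega-\eta\psi$, so that $\chi(0)=0$. On $B_2$,
$$\chi_t-e^{-2\omega}\bar\Delta\chi=(e^{-2\phi}-1)\Delta_0\psi-e^{-2\omega}=O_\epsilon(d^{-\epsilon}).$$
Outside $B_2$ the left side is uniformly bounded. Since $\epsilon$ is arbitrary, it is controlled. By Step 2, $\chi$ is bounded in every $W^{2,1}_p$. By (6.2), $\bar\nabla\omega$ is controlled, and it is uniformly bounded at $t=T$.

**Step 4: the solution.** Let $u=e^{-\omega}w$ solve $\Box^*u=0$ with $w(T)=1$. Substitution gives
$$w_t+e^{-2\omega}\big(\bar\Delta w-2\bar\nabla\omega\cdot\bar\nabla w+(|\bar\nabla\omega|^2-1)w\big)=0 .$$
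Step 2, applied to $w-1$, bounds $w$ in every $W^{2,1}_p$. The maximum principle gives $w\ge1/C$. So
$$-\log u-\eta\psi=\chi-\log w$$
is bounded in every $W^{2,1}_p$. In particular, $|\nabla f|(0,0)\ge\sqrt N-C$.

**Step 5: the lower bound for $q$.** We have
$$|S|\le C\big(1+|\bar\nabla^2\omega|+|\bar\nabla^2f|+|\bar\nabla\omega||\bar\nabla f|\big).$$
By Steps 3 and 4, the right side is at most $C\eta|D^2\psi|$ plus a controlled function. By (6.2), there is a constant $C_0$ such that
$$Z=\big(2|S|^2-\kappa_N(t)\big)_+\ \text{ is controlled},\qquad\text{where }\ \kappa_N(t)=\frac{C_0}{N(4^{-N}+t)}.$$
Note that $\int_0^T\kappa_N\,dt\le C$.

Let $\mathcal L=\partial_t+\Delta-2\nabla f\cdot\nabla$, and solve $\mathcal LY=Z$ with $Y(T)=0$. The solution is classical because each $Z$ is Lipschitz. By Step 2, $|Y|\le C$. By (2.1),
$$\mathcal L\Big(q-Y+\int_t^T\kappa_N\Big)\le0 .$$
At $t=T$ we have $u=e^{-\omega}$, so $q=e^{-2\omega}(2-|\bar\nabla\omega|^2)\ge-C$. The maximum principle, applied backward in time, gives $q\ge-C$ on $S^2\times[0,T]$. This proves (6.1) and Theorem 4(c). ∎
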